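\documentclass{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\def\card{\mathrm{card}\,}
\def\dist{\mathrm{dist}}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\Z{\mathbf{Z}}
\begin{document}
\title{Densities of gap series and asymptotic values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A transcendental entire function of lower order $\rho$ whose exponents
have maximum density $\Delta$ has no finite asymptotic value if
$\rho\Delta<1/2$, and $1/2$ is the exact constant. This settles
Problem 2.12a in Hayman's collection. The result follows from a sharp
$\cos\pi\rho\Delta$ theorem for arbitrary curves, which also has a
version for functions of infinite order.

MSC classes: 30B10, 30D15, 30D20.
\end{abstract}

\noindent
{\bf 1. Introduction}
\vspace{.2in}

By a classical theorem of Wiman, a transcendental entire function
\begin{equation}\label{f}
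f(z)=\sum_{m=0}^\infty a_mz^m
\end{equation}
of order less than $1/2$ is unbounded on every curve tending to
infinity. P\'olya \cite{Polya} found that the restriction on the order
can be traded for gaps: any finite order is allowed if the series
satisfies the condition of Fabry's gap theorem. In this paper we
determine the exact rate of this exchange.

Let us fix the terminology. For a set $\Lambda$ of positive integers
put $n(t)=\card(\Lambda\cap[0,t])$. The set is {\em measurable}, with
density $\Delta$, if $n(t)/t\to\Delta$. P\'olya's {\em maximum} and
{\em minimum densities} are
$$\overline{D}=\lim_{r\to0+}\limsup_{t\to\infty}
\frac{n((1+r)t)-n(t)}{rt},\quad
\underline{D}=\lim_{r\to0+}\liminf_{t\to\infty}
\frac{n((1+r)t)-n(t)}{rt}.$$
They are equal, respectively, to the infimum of the densities of
measurable supersets of $\Lambda$ and the supremum of the densities of
its measurable subsets, see \cite{Polya,E2}. A power series {\em has
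exponents in} $\Lambda$ if $a_m=0$ for $m\notin\Lambda\cup\{0\}$.
The letter $f$ always stands for a transcendental entire function, and
$M(r)$ for its maximum modulus.

The theorems of Wiman and P\'olya have the following quantitative forms.
\vspace{.1in}

\noindent
{\bf Theorem A.} (Wiman, Valiron, Kjellberg; see \cite[Ch.~6]{H})
{\em If $f$ has lower order $\rho<1$, and $c<\cos\pi\rho$, then
\begin{equation}\label{c}
\log|f(z)|>c\log M(|z|)
\end{equation}
on some arbitrarily large circles $|z|=r$.}
\vspace{.1in}

\noindent
{\bf Theorem B.} (Fuchs \cite{F2}) {\em If $f$ has finite order and
exponents in a set of density zero, then the same conclusion holds for
every $c<1$.}
\vspace{.1in}

Suppose now that $f$ has order $\rho$ and exponents in a set of maximum
density $\Delta$. Functions of the form $g(z^q)$ suggest that the
product $\rho\Delta$ should play the role of the order. The question of
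how small $\rho\Delta$ has to be to exclude finite asymptotic values
goes back to K\"ovari, and is Problem 2.12a in Hayman's collection
\cite{HL}.\footnote{In the arXiv version of \cite{HL} the proposed
condition is printed as $\rho\Delta<1$. The function
$\sin\sqrt z/\sqrt z$ shows that no constant greater than $1/2$ is
possible.}
For limits along {\em rays}, sharp results have long been known
\cite{Mac,AB}, but their proofs depend on the path being straight. For
arbitrary curves K\"ovari showed that $\rho\Delta<1/\pi^2$ is
sufficient. Fryntov \cite{Fr} obtained the constant $1/3$, with the lower
bound $2\cos\pi\rho\Delta-1$ for the upper limit in (\ref{curve}) below,
for curves which meet each circle $|z|=r$ at most once. (These two results
are quoted at second hand; see Problem and Update 2.12a in \cite{HL}.)

Denote by $C(f)$ the supremum of the numbers $c$ with the following
property: for every $R$, inequality (\ref{c}) holds on some closed curve
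which lies in $\{|z|>R\}$ and winds once around the origin. A curve
$\Gamma$ tending to infinity has to cross these closed curves when $R$
is large, so
\begin{equation}\label{curve}
\limsup_{z\to\infty,\;z\in\Gamma}\frac{\log|f(z)|}{\log M(|z|)}\geq C(f).
\end{equation}

\noindent
{\bf Theorem 1.} {\em Let $f$ have finite lower order $\rho$ and
exponents in a set of maximum density $\Delta$. If $\rho\Delta<1$, then
$$C(f)\geq\cos\pi\rho\Delta.$$}

\noindent
{\bf Corollary 1.} {\em If $\rho\Delta<1/2$, then all components of the
sets $\{z:|f(z)|<R\}$ are bounded. In particular, $f$ has no finite
asymptotic value.}
\vspace{.1in}

\noindent
{\em Comments.} 1. Nothing is assumed about the shape of $\Gamma$ in
(\ref{curve}). It may spiral and turn back in any way.

2. The constants $\cos\pi\rho\Delta$ and $1/2$ are exact for each
measurable set of positive density, see Theorem 4.
\vspace{.1in}

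Theorem 1 is a special case of a result in which the density may vary
and the order may be infinite. Put
$$\sigma(t)=\sum_{\lambda\in\Lambda,\;\lambda\leq t}\frac1\lambda,\qquad
E(T)=\sup_{0\leq t\leq T}\left|n(t)-\frac{n(T)}{T}\,t\right|.$$
We call an infinite set $\Lambda$ {\em regular} if
\begin{equation}\label{reg}
E(T)\log\frac{2T}{n(T)}=o(n(T)),\quad T\to\infty.
\end{equation}
Every measurable set of positive density is regular. So is the set of
primes, for which $E(T)=O(T/\log^2T)$.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $f$ have exponents in a regular set $\Lambda$,
and suppose that
\begin{equation}\label{tau}
\tau:=\liminf_{r\to\infty}\frac{\sigma(\log M(r))}{\log r}<1.
\end{equation}
Then $C(f)\geq\cos\pi\tau$.}
\vspace{.1in}

\noindent
{\bf Corollary 2.} {\em If $f$ has exponents in a regular set and is
bounded on a curve tending to infinity, then
\begin{equation}\label{half}
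\sigma(\log M(r))\geq(1/2+o(1))\log r,\quad r\to\infty.
\end{equation}}

For example, a function with prime exponents and a finite asymptotic
value must satisfy $\log\log M(r)\geq r^{1/2+o(1)}$. Our interest is in
the case that $\sigma$ is unbounded; for growth on curves when
$\sum1/\lambda<\infty$ see \cite{Pav,Ga}.

Fabry's theorem requires gaps only near the large coefficients. By using
its refinements due to Arakelyan and Martirosyan \cite{AM} and Eremenko
\cite{E1}, we can move the regularity assumption from $\Lambda$ to $f$.
Let us say that $f$ has {\em regular growth of order}
$\rho\in(0,\infty)$ if $\log M(tr)/\log M(r)\to t^\rho$ as $r\to\infty$,
for every $t>0$.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $f$ have regular growth of order $\rho$ and
exponents in a set of minimum density $\Delta$. If $\rho\Delta<1$, then
$C(f)\geq\cos\pi\rho\Delta$.}
\vspace{.1in}

A similar passage from the maximum to the minimum density occurs in
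\cite{E2}, for singularities of series with regular coefficients. The
next theorem shows that our estimates cannot be improved. Its part b)
is essentially due to Macintyre \cite{Mac}.
\vspace{.1in}

\noindent
{\bf Theorem 4.} {\em a) Let $\Lambda$ be measurable with density
$\Delta$, and let $0<\rho\Delta<1$. There is a function $f$ of regular
growth of order $\rho$, with exponents in $\Lambda$, such that
$$\log|f(r)|\leq(\cos\pi\rho\Delta+o(1))\log M(r),\quad r\to+\infty.$$
b) Let $\sum_{\lambda\in\Lambda}1/\lambda=\infty$. There is a function
$f$ with exponents in $\Lambda$ such that $f(r)\to0$ and
$\sigma(\log M(r))\leq(1/2+o(1))\log r$ as $r\to+\infty$.}
\vspace{.1in}

Thus the best possible density is found in two situations. First, for
{\em every} set $\Lambda$ with $0<\rho\underline{D}<1$, the infimum of
$C(f)$ over the functions of regular growth of order $\rho$ with
exponents in $\Lambda$ equals $\cos\pi\rho\underline{D}$. Second, if
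$\Lambda$ is regular and $d=\liminf\sigma(t)/\log t$ is positive, then by
(\ref{half}) and Theorem 4b) the least order of a function with
exponents in $\Lambda$ and a finite asymptotic value equals $1/(2d)$.

We do not know whether the last statement remains true without
regularity of $\Lambda$. Nor do we know whether the closed curves in
Theorem 1 can be taken to be circles.
\vspace{.1in}

{\em Sketch of the proof of Theorem 1.}

Put $z=re^{\Delta w}$, $w=x+iy$, and $u(w)=\log|f(z)|/\log M(r)$. For
suitable $r$ we have approximately $u\leq e^{\kappa x}$, where
$\kappa=\rho\Delta$ (Lemma 5). A finite form of Fabry's theorem (Lemma 4)
shows that the points of the imaginary axis where $u$ is close to $1$
are at most $2\pi$ apart. Suppose that two of them, say $\pm i\pi$, are
separated by a set on which (\ref{c}) fails.

Consider a pair of points with the same real part, one on each side of
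this set, and the average of $e^{-\kappa x}u$ over the pair. The average
is about $1$ for the pair $\pm i\pi$, and is at most $(1+c)/2$ if one of
the points lies on the separating set. We first move the points as
mirror images of each other until their distance is $\pi$. After that we
move them in parallel until one of them reaches the separating set. Each
of the two stages costs at most a factor $\cos(\pi\kappa/2)$ (Lemmas 1
and 2). Hence $(1+c)/2\geq\cos^2(\pi\kappa/2)$, which means that
$c\geq\cos\pi\kappa$.

Comparison of a function with its reflection or rotation is an old
device in the theory of the minimum modulus, and the second stage uses
Baernstein's star function. The new point is the combination of the two
stages, with the change made at half the distance.
\vspace{.2in}

\noindent
{\bf 2. Preliminary results}
\vspace{.2in}

The following form of Fabry's theorem is needed only for Theorem 3.
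\vspace{.1in}

\noindent
{\bf Theorem C.} {\em Let $g(z)=\sum c_mz^m$ have radius of convergence
$1$ and exponents in $\Lambda$. Suppose that $m_k\to\infty$,
$|c_{m_k}|^{1/m_k}\to1$, and
$$\limsup_{r\to0+}\limsup_{k\to\infty}
\frac{n((1+r)m_k)-n(m_k)}{rm_k}\leq\Delta<1.$$
Then every closed arc of the unit circle of length $2\pi\Delta$ contains
a singular point of $g$.}
\vspace{.1in}

This is the theorem of Arakelyan and Martirosyan as stated in
\cite[Theorem B]{E1}, applied to $g(e^{i\theta}z)$; it also follows from
\cite[Corollary 3]{E1}. Those statements count sign changes, which can
occur only at points of $\Lambda$.

Everywhere below $w=x+iy$. Our first lemma is a variant of a theorem of
Baernstein \cite{Ba}, and is proved by his method.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Let $0\leq\kappa<\omega<1$, $0<a\leq\pi$ and
$\alpha>0$. Let $V$ be bounded and uniformly continuous in the strip
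$|x|\leq R$ and subharmonic in its interior. Suppose that throughout the
strip
\begin{equation}\label{V}
V(w)\leq e^{\kappa x},\qquad\min\{V(w),V(w+ia)\}\leq\alpha e^{\kappa x}.
\end{equation}
Then for all real $y$
$$V(iy)\leq\frac{\alpha}{\cos(\pi\omega/2)}+\pi e^{(\kappa-\omega)R}.$$}

{\em Proof.} In the rectangle $|x|\leq R$, $0\leq t\leq a/2$, put
$$J_y(x,t)=\frac12\int_{y-t}^{y+t}V(x+is)\,ds,\qquad J=\sup_yJ_y.$$
If $V$ is smooth, the Laplacian of $J_y$ with respect to $(x,t)$ is half
the integral of the Laplacian of $V$ over the same segment. By
approximation, each $J_y$ is subharmonic in the general case as well.
These functions are equicontinuous, so $J$ is continuous, and it is
subharmonic inside the rectangle. Clearly $J(x,0)=0$ and
$J(x,t)\leq te^{\kappa x}$.

By (\ref{V}), every vertical segment of length $a$ has an endpoint where
$V\leq\alpha e^{\kappa x}$. Removing a piece of length $2\eta$ adjacent
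to this endpoint, and using uniform continuity, we get
\begin{equation}\label{neu}
J(x,a/2)\leq J(x,a/2-\eta)+\alpha e^{\kappa x}\eta+o(\eta),
\quad\eta\to0+.
\end{equation}
We compare $J$ with the function
$$H(x,t)=\left(\frac{\alpha e^{\kappa x}}{\cos(\pi\omega/2)}
+\pi e^{(\kappa-\omega)R}\cosh\omega x\right)\frac{\sin\omega t}{\omega},$$
which is superharmonic in the rectangle because $\kappa<\omega$. We have
$J=H$ for $t=0$. Since $\sin\omega t\geq2\omega t/\pi$, we also have
$H\geq te^{\kappa R}\geq J$ for $x=\pm R$. On the side $t=a/2$ the
derivative $\partial H/\partial t$ is greater than $\alpha e^{\kappa x}$,
so by (\ref{neu}) the maximum of $J-H$ over the rectangle is not attained
on that side. Therefore $J\leq H$. It remains to divide the inequality
$J_y(0,t)\leq H(0,t)$ by $t$ and let $t\to0$.
\hfill$\Box$
\vspace{.1in}

The next lemma is the main step.
\vspace{.1in}

\noindent
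{\bf Lemma 2.} {\em For $0\leq\kappa<1$ and $-1<c<\cos\pi\kappa$ there
exist $\epsilon>0$ and $X>0$ with the following property. Let $u$ be a
bounded, uniformly continuous subharmonic function in the strip $|x|<X$,
and let $B$ be a continuous function such that
$$u(w)\leq B(x)\leq e^{\kappa x},\quad|x|<X.$$
If $w_1,w_2$ lie on the imaginary axis, $|w_1-w_2|\leq2\pi$, and
$u(w_j)\geq1-\epsilon$ for $j=1,2$, then $w_1$ and $w_2$ belong to the
same component of the set
$$\Omega=\{w:|x|<X,\;u(w)>cB(x)\}.$$}

{\em Proof.} We begin by choosing the constants. Take
$\omega\in(\kappa,1)$ with $c<\cos\pi\omega$, and put $\alpha=(1+c)/2$.
Then $0<\alpha<\cos^2(\pi\omega/2)$, so for sufficiently large $R$
$$\alpha':=\frac{\alpha}{\cos(\pi\omega/2)}+\pi e^{(\kappa-\omega)R}
<\cos(\pi\omega/2).$$
Take $\eta>0$ so small that
\begin{equation}\label{eta}
\cos\omega t>\alpha',\quad0\leq t\leq\pi/2+\eta,
\end{equation}
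and define $\epsilon$ by $\cos\omega\eta=1-2\epsilon$. Finally, take
$Y>0$ so large that $A:=2e^{(\kappa-\omega)Y}/\alpha'<\epsilon$, and put
$X=Y+R+1$.

After a vertical shift, the two points are $\pm ia$ with
$0\leq a\leq\pi$. Both lie in $\Omega$, because $0<B(0)\leq1$ and
$1-\epsilon>\alpha'>\alpha>\max\{c,0\}$. Suppose that the components
$\Omega_+\ni ia$ and $\Omega_-\ni-ia$ are distinct; then $a>0$. All
boundaries below are taken relative to the strip. On $\partial\Omega_\pm$
we have $u\leq cB$. So if two points have the same real part $x$, and one
of them lies on $\partial\Omega_+\cup\partial\Omega_-$, then the average
of $u$ over these points is at most
\begin{equation}\label{pair}
\frac{cB(x)+B(x)}{2}\leq\alpha e^{\kappa x}.
\end{equation}

Step 1. Parallel pairs. Put
$$U(w)=\frac{u(w)+u(w+ia)}{2},\qquad
G=\{w\in\Omega_-:w+ia\in\Omega_+\}.$$
By (\ref{pair}), $U\leq\alpha e^{\kappa x}$ on $\partial G$. Hence the
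function $V$ which equals $\max\{U,\alpha e^{\kappa x}\}$ in $G$ and
$\alpha e^{\kappa x}$ in the rest of the strip is subharmonic, bounded
and uniformly continuous. The points $w$ and $w+ia$ cannot both belong to
$G$, for then $w+ia$ would lie in $\Omega_+\cap\Omega_-$. Thus $V$
satisfies (\ref{V}). Lemma 1, applied to $e^{-\kappa x_0}V(w+x_0)$ with
$-Y\leq x_0\leq Y$, gives
\begin{equation}\label{U}
U(w)\leq\alpha'e^{\kappa x},\quad w\in G,\quad|x|\leq Y.
\end{equation}

Step 2. Symmetric pairs. Put
$$W(w)=\frac{u(w)+u(\overline w)}{2},\qquad
G'=\{w\in\Omega_+:\overline w\in\Omega_-\},$$
and let $Q$ be the rectangle $|x|<Y$, $a/2<y<a+\eta$. The open set
$G'\cap Q$ contains $ia$. The function $W$ is subharmonic,
$W\leq e^{\kappa x}$ everywhere, and $W\leq\alpha e^{\kappa x}$ on
$\partial G'$ by (\ref{pair}). If $w\in G'$ lies on the bottom side of
$Q$, then $w=\overline w+ia$, so $\overline w\in G$, and
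$W(w)=U(\overline w)\leq\alpha'e^{\kappa x}$ by (\ref{U}).

Now consider
$$H(w)=(e^{\kappa x}+A\cosh\omega x)\cos\omega(a+\eta-y).$$
In view of (\ref{eta}), $H$ is superharmonic in $Q$, and
$H\geq\alpha'e^{\kappa x}$ in $\overline Q$. On the top side of $Q$ we
have $H\geq e^{\kappa x}$, and on the vertical sides
$H\geq A\alpha'e^{\omega Y}/2=e^{\kappa Y}$. So $W\leq H$ on the whole
boundary of $G'\cap Q$, and the maximum principle yields
$$1-\epsilon\leq W(ia)\leq(1+A)\cos\omega\eta\leq1-2\epsilon+A.$$
This contradicts $A<\epsilon$.
\hfill$\Box$
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em Let $r_k\to\infty$, $0<h_k\leq1$, $0\leq\kappa<1$,
and $b_k=\log M(r_k)$. Suppose that
\begin{equation}\label{peak}
\log M(r_ke^{h_kx})\leq(1+o(1))b_ke^{\kappa x},
\end{equation}
uniformly for $x$ in every bounded interval, and that
\begin{equation}\label{arcs}
\max_{z\in I}\log|f(r_kz)|\geq(1+o(1))b_k,
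\end{equation}
uniformly for the closed arcs $I$ of the unit circle of length
$2\pi h_k$. Then $C(f)\geq\cos\pi\kappa$.}
\vspace{.1in}

{\em Proof.} Fix $c\in(-1,\cos\pi\kappa)$, and take $\epsilon$ and $X$
from Lemma 2. By (\ref{peak}) there are $b'_k\sim b_k$ such that, for
large $k$, the function $B(x)=\log M(r_ke^{h_kx})/b'_k$ satisfies
$0<B(x)\leq e^{\kappa x}$ for $|x|\leq X$. The function
$$u(w)=\max\left\{\log|f(r_ke^{h_kw})|/b'_k,\;-e^X\right\}$$
is continuous and subharmonic in the plane and has period $2\pi i/h_k$,
so Lemma 2 applies to it. For large $k$, (\ref{arcs}) shows that the
complementary intervals of the closed set $\{y:u(iy)\geq1-\epsilon\}$
have lengths at most $2\pi$. So any two points of this set are joined by
a finite chain of its points with steps at most $2\pi$. By Lemma 2,
some points $iy$ and $iy+2\pi i/h_k$ are joined by a path in $\Omega$. The
image of this path under $z=r_ke^{h_kw}$ is a closed curve in
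$\{|z|>r_ke^{-X}\}$ which winds once around the origin. As $cB>-e^X$,
inequality (\ref{c}) holds on this curve.
\hfill$\Box$
\vspace{.1in}

In the remaining two lemmas $\Lambda=\{\lambda_1<\lambda_2<\ldots\}$ is
regular, and $\lambda_0=0$. The definition of $E$ gives
\begin{equation}\label{disc}
|j-N\lambda_j/\lambda_N|\leq E(\lambda_N),\quad0\leq j\leq N.
\end{equation}
Since $n(t)$ has unit jumps, $E(\lambda_N)\geq1/2$. So (\ref{reg})
implies
\begin{equation}\label{small}
E(\lambda_N)=o(N),\qquad\log(\lambda_N/N)=o(N).
\end{equation}
The next lemma is proved by Tur\'an's method \cite{Tu}.
\vspace{.1in}

\noindent
{\bf Lemma 4.} {\em For every polynomial
$p(z)=\sum_{j=0}^{N-1}c_jz^{\lambda_j}$ and every closed arc $I$ of the
unit circle of length $2\pi N/\lambda_N$,
$$\max_j|c_j|\leq e^{o(N)}\max_I|p|,\quad N\to\infty,$$
where $o(N)$ does not depend on $p$ or $I$.}
\vspace{.1in}

{\em Proof.} Let $T=\lambda_N$ and $\zeta_j=\exp(2\pi i\lambda_j/T)$ for
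$0\leq j<N$. Fix an index $k$, and write
$$q(\zeta)=\prod_{j\neq k}(\zeta-\zeta_j)=\sum_{l=0}^{N-1}q_l\zeta^l.$$
If $z_0$ is the initial point of $I$, then the points
$z_0e^{2\pi il/T}$, $0\leq l<N$, lie on $I$, and
$$\sum_{l=0}^{N-1}q_l\,p(z_0e^{2\pi il/T})=c_kz_0^{\lambda_k}q(\zeta_k).$$
So it suffices to show that $|q|\leq e^{o(N)}$ on the unit circle, and
$|q(\zeta_k)|\geq e^{o(N)}$, uniformly in $k$.

By (\ref{disc}) and (\ref{small}), $\zeta_j-e^{2\pi ij/N}\to0$ uniformly
in $j$. Therefore for each $\eta>0$ we have, uniformly on the unit
circle,
$$\frac1N\log|q(\zeta)|\leq\frac1{2\pi}\int_0^{2\pi}
\log\max\{|1-e^{i\theta}|,\eta\}\,d\theta+o(1).$$
The integral tends to zero with $\eta$, which proves the first estimate.

For the second, put $d_0=\lceil2E(T)\rceil$, and for $j\neq k$ let
$d=\dist(j-k,N\Z)$. The distance from $(\lambda_j-\lambda_k)/T$ to $\Z$
is at least $d/T$, because $\lambda_0,\ldots,\lambda_N$ are distinct
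integers. It is also at least $(d-d_0)/N$, by (\ref{disc}). Concavity of
the sine on $[0,\pi/2]$ now gives
$$\frac{|\zeta_j-\zeta_k|}{2\sin(\pi d/N)}\geq
\max\left\{\frac NT,\;1-\frac{d_0}{d}\right\}.$$
The product of the denominators over $j\neq k$ equals $N$, and each value
of $d$ occurs at most twice. We use the first bound for $d\leq2d_0$ and
the second for $d>2d_0$, and obtain for large $N$
$$\log|q(\zeta_k)|\geq-4d_0\log\frac TN-4d_0\log\frac{N}{2d_0}.$$
The right hand side is $o(N)$, by (\ref{reg}) and (\ref{small}).
\hfill$\Box$
\vspace{.1in}

Put $\delta(y)=y/\lambda_{\lceil y\rceil}$ for $y>0$, so that
$0<\delta\leq1$. It follows from (\ref{disc}) and (\ref{small}) that
\begin{equation}\label{slow}
\delta(y')/\delta(y)\to1,\quad y\to\infty,
\end{equation}
uniformly when $y'/y$ stays between two positive constants. We need
P\'olya peaks on the variable scale $\delta$.
\vspace{.1in}

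\noindent
{\bf Lemma 5.} {\em Under the assumptions of Theorem 2, there exist
$\kappa\in[0,\tau]$ and $r_k\to\infty$ such that $(\ref{peak})$ holds
for every choice of $h_k\sim\delta(b_k)$, where $b_k=\log M(r_k)$.}
\vspace{.1in}

{\em Proof.} Let $b(x)=\log M(e^x)$ and
$$\sigma_1(y)=\int_0^y\frac{\delta(t)}{t}\,dt
=\int_0^y\frac{dt}{\lambda_{\lceil t\rceil}}.$$
We have $\sigma(y)=\sigma_1(n(y))$, and the integrand is less than $1/y$
for $t>n(y)$. So $0\leq\sigma_1-\sigma\leq1$. Thus
$g(x)=\sigma_1(b(x))$, defined for large $x$, is a continuous increasing
function with $\liminf g(x)/x=\tau$.

Fix $X>0$, $\eta>0$ and $\tau<\tau_1<\tau_2$. The function
$g(x)-\tau_1x$ is not bounded from below. Given a large $x^*$, we can
therefore find $R>x^*+2X$ with $g(R)-\tau_1(R-2X)<g(x^*)-\tau_1x^*$. Then
the maximum of $g(x)-\tau_1x$ on $[x^*,R]$ is attained at a point
$x_1<R-2X$. Put $h=\delta(b(x_1))$. If $x^*$ is large enough, then by
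(\ref{slow}) we have for $0\leq x\leq2X$
$$g(x_1+hx)\leq g(x_1)+\tau_1hx\leq\sigma_1(b(x_1)e^{\tau_2x}).$$
This means that the increasing function
$\phi(x)=\log(b(x_1+hx)/b(x_1))$ satisfies $\phi(x)\leq\tau_2x$ on
$[0,2X]$.

Let $\psi(x)=\tau_2x+\eta(\min\{x,0\})^2$ and $A=\tau_2/(2\eta)$. The
difference $\phi-\psi$ increases on $[-A-2X,-A]$, vanishes at $0$, and is
non-positive on $[0,2X]$. So its maximum on $[-A-2X,2X]$ is attained at
some $\xi\in[-A,0]$. With $\kappa=\psi'(\xi)\in[0,\tau_2]$ and
$x_0=x_1+h\xi$, we obtain
$$b(x_0+hx)\leq b(x_0)e^{\kappa x+\eta x^2},\quad|x|\leq2X.$$
Moreover, $0\geq\phi(\xi)\geq\psi(\xi)\geq-\tau_2A$, so
$h_0=\delta(b(x_0))$ satisfies $h_0/h\to1$ as $x^*\to\infty$, again by
(\ref{slow}). Hence there are arbitrarily large $x_0$ with
$$b(x_0+h_0x)\leq b(x_0)e^{\kappa x+2\eta X^2},\quad|x|\leq X.$$
Now let $X\to\infty$, $\eta X^2\to0$, $\tau_2\to\tau$ and $x_0\to\infty$,
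and pass to a subsequence on which $\kappa$ converges. This gives
(\ref{peak}) with $r_k=e^{x_0}$ and $h_k=\delta(b_k)$. Since (\ref{peak})
is uniform on bounded intervals, it persists when $h_k$ is multiplied by
$1+o(1)$.
\hfill$\Box$
\vspace{.2in}

\noindent
{\bf 3. Proofs of Theorems 1, 2 and 3}
\vspace{.2in}

{\em Proof of Theorem 2.} Take $\kappa$, $r_k$ and $b_k$ from Lemma 5.
Put $N=\lceil4b_k\rceil$ and $h_k=N/\lambda_N=\delta(N)$. By (\ref{slow}),
$h_k\sim\delta(b_k)$, so (\ref{peak}) holds. In particular,
$\log M(r_ke^{h_k})\leq3b_k$ for large $k$. Cauchy's inequalities and
(\ref{small}) give
$$\sum_{m\geq\lambda_N}|a_m|r_k^m\leq\frac{e^{3b_k-N}}{1-e^{-h_k}}
\leq\frac{2\lambda_N}{N}\,e^{-b_k}\to0.$$
So for large $k$ the polynomial $p(z)=\sum_{m<\lambda_N}a_mr_k^mz^m$
differs from $f(r_kz)$ by less than $1$ on the unit circle. It has at
most $N$ terms, so one of its coefficients has modulus at least
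$(e^{b_k}-1)/N$. As $N=O(b_k)$, Lemma 4 implies (\ref{arcs}). By Lemma 3,
$C(f)\geq\cos\pi\kappa\geq\cos\pi\tau$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 1.} The function $f$ has exponents in a measurable
set whose density $\Delta'$ is positive and as close to $\Delta$ as we
wish. (If a measurable superset has density zero, add to it an
arithmetic progression with a large difference.) This set is regular,
and for it $\sigma(t)\sim\Delta'\log t$, so $\tau=\rho\Delta'$ in
(\ref{tau}). We apply Theorem 2 and let $\Delta'\to\Delta$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 3.} The case $\Delta=1$ is contained in Theorem 1.
Let $\Delta<\Delta_1<h<1$ and $\rho h<1$. It is enough to show that
$C(f)\geq\cos\pi\rho h$.

By the definition of the minimum density, there exist $\eta>0$ and
$t_k\to\infty$ such that $n((1+\eta)t_k)-n(t_k)\leq\Delta_1\eta t_k$.
After passing to a subsequence, $n(st_k)/t_k$ converges locally uniformly
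to an increasing Lipschitz function $\nu(s)$. Since
$\nu(1+\eta)-\nu(1)\leq\Delta_1\eta$, there is a point $s_0>1$ where
$\nu'(s_0)$ exists and is at most $\Delta_1$. We choose $r_k$ so that
$b_k=\log M(r_k)$ equals $s_0t_k/\rho$. Regular growth and monotonicity
of $M$ imply (\ref{peak}) with $h_k=h$ and $\kappa=\rho h$. In view of
Lemma 3, it remains to prove (\ref{arcs}).

Let $c_{k,m}=a_mr_k^m/M(r_k)$. Then $|c_{k,m}|\leq1$, and for every fixed
real $x$ Cauchy's inequalities give
$$\log|c_{k,m}|\leq(e^{\rho x}-1+o(1))b_k-mx,$$
uniformly in $m$. Taking $e^{\rho x}=1\pm\theta$, we see that for every
$\theta\in(0,1)$ there is $\gamma>0$ such that for large $k$
\begin{equation}\label{tails}
\sum_{|m-\rho b_k|\geq\theta\rho b_k}|c_{k,m}|\leq e^{-\gamma b_k}.
\end{equation}
On the other hand, $\sum_m|c_{k,m}|\geq1$. So the largest term
$|c_{k,m_k}|$ of this sum is at least a constant times $1/b_k$, and
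$m_k\sim\rho b_k=s_0t_k$. It follows that
\begin{equation}\label{local}
|c_{k,m_k}|^{1/m_k}\to1,\qquad
\lim_{r\to0+}\lim_{k\to\infty}\frac{n((1+r)m_k)-n(m_k)}{rm_k}
=\nu'(s_0)\leq\Delta_1.
\end{equation}

Suppose that (\ref{arcs}) fails. Then there are $\epsilon>0$, a
subsequence, and a fixed closed arc $I$ of length $2\pi\Delta_1$, such
that $\log|f(r_kz)|\leq(1-\epsilon)b_k$ on $I$. We may assume that
$b_{k+1}>4b_k$. By (\ref{tails}), the polynomials
$$p_k(z)=\sum_{|m-\rho b_k|<\rho b_k/2}c_{k,m}z^m$$
satisfy $|p_k|\leq e^{-2\epsilon_1b_k}$ on $I$ for some $\epsilon_1>0$
and all large $k$. Their degrees are $O(b_k)$, so by the
Bernstein--Walsh inequality $|p_k|\leq e^{-\epsilon_1b_k}$ in a fixed
neighborhood of $I$. The exponents of different $p_k$ do not overlap.
Thus $g=\sum p_k$ is a power series of radius of convergence $1$, with
exponents in $\Lambda$, which continues analytically across $I$.
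Together with (\ref{local}) this contradicts Theorem C.
\hfill$\Box$
\vspace{.2in}

\noindent
{\bf 4. Proof of Theorem 4}
\vspace{.2in}

a) We use an integral of Lindel\"of's type. Let $\beta=\pi\rho\Delta$
and $s=te^{i\theta}$, $|\theta|\leq\pi$. The product
$L(s)=\prod_{\lambda\in\Lambda}(1-s^2/\lambda^2)$ satisfies
\begin{equation}\label{L}
\log|L(s)|=\pi\Delta|\Ima s|+o(t),\quad\dist(s,\pm\Lambda)\geq1/4,
\end{equation}
see \cite[Ch.~II, Th.~5]{Levin}. The maximum principle, applied to
$L(s)/(s-\lambda)$ and its reciprocal, then gives
$\log|L'(\lambda)|=o(\lambda)$.

Let $\{\mu\}$ consist of the points of $\Lambda$ and the points
$j/(\rho^{-1}-\Delta)$, $j\geq1$, counted with multiplicity. The counting
function of this sequence satisfies $\nu(t)\sim t/\rho$. Put
$$P(s)=\prod_\mu\left(1+\frac s\mu\right)e^{-s/\mu},\qquad
S(t)=\int_0^t\frac{\nu(y)}{y^2}\,dy.$$
Integration by parts gives
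$$\log P(s)+sS(t)=s\int_0^t\frac{\nu(y)\,dy}{y(y+s)}
-s^2\int_t^\infty\frac{\nu(y)\,dy}{y^2(y+s)}
=-\frac{i\theta s}{\rho}+o(t),$$
and hence
\begin{equation}\label{P}
\log|P(s)|+tS(t)\cos\theta=\rho^{-1}t\,\theta\sin\theta+o(t),
\end{equation}
uniformly on compact subsets of $|\theta|<\pi$. For $0<\theta<\pi$, the
derivative of the left hand side with respect to $\theta$ equals
$$t\sin\theta\left(\sum_\mu\left(\frac1\mu-\frac{\mu}{|\mu+s|^2}\right)
-S(t)\right)
\leq t\left(\frac{\nu(t)}{t}+\sum_{\mu>t}\frac{2t}{\mu^2}\right)=O(t).$$
So (\ref{P}), with $\leq$ in place of equality, holds uniformly for
$|\theta|\leq\pi$.

The poles of $P/L$ are exactly the points of $\Lambda$. We define
$$f(z)=\sum_{\lambda\in\Lambda}\frac{P(\lambda)}{L'(\lambda)}\,z^\lambda.$$
Then $\log|a_\lambda|=-\lambda S(\lambda)+o(\lambda)$, so $f$ is entire
and transcendental. For large $r$ define $T$ by $\log r=S(T)+1/\rho$. We
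have
\begin{equation}\label{S}
S(t)-S(T)=(\rho^{-1}+o(1))\log(t/T),\quad t,T\to\infty.
\end{equation}
Consequently
$$\log|a_\lambda r^\lambda|=\frac\lambda\rho\left(1-\log\frac\lambda T\right)
+o\left(\lambda+\lambda\left|\log\frac\lambda T\right|\right).$$
The main term is largest at $\lambda=T$, and $\Lambda$ contains points
$\lambda\sim T$. Hence $\log M(r)\sim T/\rho$, and by (\ref{S}), $f$ has
regular growth of order $\rho$.

From (\ref{L}), (\ref{P}) and (\ref{S}) we obtain, for
$\dist(s,\pm\Lambda)\geq1/4$,
\begin{equation}\label{F}
\log\left|\frac{P(s)r^s}{L(s)}\right|\leq
\frac T\rho\,\Phi\left(\frac sT\right)
+o\left(t+t\left|\log\frac tT\right|\right),
\end{equation}
where
$$\Phi(te^{i\theta})=t\left((1-\log t)\cos\theta
+(|\theta|-\beta)|\sin\theta|\right).$$
Let $\gamma$ be a contour which surrounds $\Lambda$ and whose ends lie on
two rays $\theta=\pm\theta_0$, $0<\theta_0<\pi/2$. By (\ref{F}) it can be
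closed by arcs of half-integer radii, and the residue theorem gives
$$f(r)=\frac1{2\pi i}\int_\gamma\frac{P(s)r^s}{L(s)}\,ds.$$

Case 1. $\beta<\pi/2$. Let $\gamma$ consist of the rays
$\theta=\pm\beta$. On them $\Phi\leq\cos\beta$, and a bounded part of
$\gamma$ contributes only $r^{O(1)}=e^{o(T)}$.

Case 2. $\beta\geq\pi/2$. Let $\gamma$ consist of the arc
$t=\lfloor T\rfloor+1/2$, $|\theta|\geq\theta_0$, and the two radial rays
from its endpoints to infinity. The derivative of $\Phi(e^{i\theta})$ on
$(0,\pi)$ is $(\theta-\beta)\cos\theta$, so
$\Phi(e^{i\theta})\leq\cos\beta$ on $[\pi/2,\pi]$. Also
$\Phi(te^{i\theta_0})$ decreases for $t\geq1$. Given $\epsilon>0$, we take
$\theta_0$ close to $\pi/2$, and then $\Phi(s/T)\leq\cos\beta+\epsilon$ on
$\gamma$ for large $T$.

In both cases the part of $\gamma$ where $t>KT$ is negligible if the
constant $K$ is large, because the term
$-\rho^{-1}t\log(t/T)\cos\theta_0$ dominates in (\ref{F}) there. The rest
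of $\gamma$ has length $O(T)$, and on it the error in (\ref{F}) is
$o(T)$. We conclude that $\log|f(r)|\leq(\cos\beta+o(1))T/\rho$, as
required.
\vspace{.1in}

b) The product
$$\Pi(s)=\prod_{\lambda\in\Lambda}\frac{\lambda-s}{\lambda+s}\,e^{2s/\lambda}$$
has modulus $1$ on the imaginary axis. By an estimate of Fuchs \cite{F1}
(see also \cite[\S9.5]{Boas}), there is a constant $K$ such that
$$\log|\Pi(s)|\geq(2\sigma(|s|)-K)\Rea s,\quad
\Rea s\geq0,\quad\dist(s,\Lambda)\geq1/3.$$
For $r>0$ put
$$f(r)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{r^s\,ds}{(1+s)^2\Pi(s)}.$$
By the Riemann--Lebesgue lemma, $f(r)\to0$ as $r\to+\infty$. Since
$\sigma$ is unbounded, the path can be closed by right semicircles of
half-integer radii. This gives $f(r)=\sum a_\lambda r^\lambda$ with all
$a_\lambda\neq0$. Estimating the residues on the circles
$|s-\lambda|=1/3$, we get $\log|a_\lambda|\leq\lambda(K'-2\sigma(\lambda))$
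with a constant $K'$. So $f$ extends to a transcendental entire function.

Let $N$ be the least integer with $2\sigma(N)\geq\log r+K'+1$. The sum
of $|a_\lambda|r^\lambda$ over $\lambda\geq N$ is less than $1$, and the
sum over $\lambda<N$ is at most $N(re^{K'})^N$. Thus
$\log M(r)\leq2N\log r$ for large $r$, and
$$\sigma(\log M(r))\leq\sigma(N)+\log(2\log r)
=\frac12\log r+O(\log\log r).$$
This completes the proof.\hfill$\Box$

\end{document}
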